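\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\A{{\mathcal A}}
\def\nA{{\bar{\mathcal A}}}
\def\K{{\mathbb K}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}

\begin{document}

\title[Root covers and log Chern numbers]{Root covers and log Chern numbers:\\
a short proof of a theorem of Urz\'ua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Urz\'ua showed that the Chern ratio of a random $p$-th root cover, branched along a simple
crossing divisible arrangement of curves, tends to the log Chern ratio of the arrangement. We
give a short proof, valid in every characteristic, which needs neither Dedekind sums nor results
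on the distribution of continued fractions. The resolution over a node is described by a
monotone lattice path of length $2p$. It therefore contributes little to the Chern numbers,
unless the two multiplicities at the node satisfy a small linear relation modulo $p$, and few
partitions of $p$ produce such a relation.
\end{abstract}

\maketitle

\section{Introduction.}\label{s1}

Fix an algebraically closed field $\K$. By a log surface we mean a nonsingular projective
surface $Y$ over $\K$ together with a reduced simple normal crossing divisor $\nA$. Its log
Chern numbers are
$$\bar c_1^2(Y,\nA):=c_1\big(\Omega^1_Y(\log\nA)^*\big)^2,\qquad
\bar c_2(Y,\nA):=c_2\big(\Omega^1_Y(\log\nA)^*\big).$$
For $\nA=0$ these are the Chern numbers $c_1^2(Y)$ and $c_2(Y)$.

An arrangement in a nonsingular projective surface $Z$ is a set $\A$ of at least three
nonsingular projective curves having no point common to all of them. When $\A$ is simple
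crossing and divisible, it determines a log surface $(Y,\nA)$, and weighted partitions of a
prime $p$ determine $p$-th root covers of $Y$. These notions come from \cite{U}, and are recalled
in Section \ref{s5}. We prove the following.

\vspace{0.2cm}
\textbf{Theorem \ref{main}.} Let $\A$ be a simple crossing divisible arrangement in $Z$, with
log surface $(Y,\nA)$. There is a constant $M$ with this property. Let $p>M$ be a prime
different from the characteristic, and let $1<R\le p$. Then weighted partitions of $p$ exist, and
all but a proportion at most $MR^2/p$ of them give a nonsingular projective $p$-th root cover
$X\to Y$, totally branched along $\nA$, with
$$\Big|\frac{c_1^2(X)}p-\bar c_1^2(Y,\nA)\Big|\le\frac MR,\qquad
\Big|\frac{c_2(X)}p-\bar c_2(Y,\nA)\Big|\le\frac MR.$$
In particular, if $\bar c_2(Y,\nA)\ne0$, then $c_1^2(X)/c_2(X)$ is arbitrarily close to
$\bar c_1^2(Y,\nA)/\bar c_2(Y,\nA)$, with probability tending to $1$ as $p\to\infty$.
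\vspace{0.2cm}

This contains the main theorem of Urz\'ua \cite[Theorem 7.1]{U}. That theorem is stated as the
existence of surfaces with the right ratio, and its proof shows that random $p$-th root covers
provide them. We include the covers in the statement because the applications depend on them
(see Remark \ref{weak}).

The proof in \cite{U} obtains $\chi(\O_X)$ from an eigensheaf decomposition, the Riemann--Roch
theorem and identities for Dedekind sums. It obtains $c_1^2(X)$ from discrepancies, and $c_2(X)$
from Noether's formula and a relation between Dedekind sums and continued fractions. The error
terms are then bounded by theorems of Girstmair \cite{Gi03,Gi06}. The later accounts known to us
\cite[\S3]{U2}, \cite[\S2]{TN1} also rest on Girstmair's theorems. For complex line arrangements,
Hirzebruch's Kummer covers \cite{Hi} have the same limiting ratio, but they are neither cyclic
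nor totally branched.

Our proof has three steps. First, log differentials on $Y$ pull back to log differentials on $X$.
This gives both Chern numbers at once, with errors read off from the exceptional chains. Second,
the chain over a node with multiplicities $a,b$ is a monotone path from $(p,0)$ to $(0,p)$ in the
lattice $ax+by\equiv0\pmod p$. If the lattice has no nonzero vector shorter than $R$, two
telescoping sums bound both errors by $2p/R$ (Lemma \ref{key}). Third, any given short vector
lies in this lattice for a proportion $O(1/p)$ of the partitions. Beyond basic facts on
surfaces and Chern classes, we use only the standard resolution of a toric surface.

The construction of $X$ and the use of random partitions are due to Urz\'ua, and Proposition
\ref{inv} is a form of his formulas \cite[\S4]{U}. The pull-back property of log differentials is
well known; Torres-Nova uses it for root covers in \cite[Lemma 2.4]{TN1} and
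\cite[Lemma 2.4]{TN2}. The link between short lattice vectors and large partial quotients is
classical. It underlies Girstmair's Farey neighbourhoods and the good lattice points of Korobov
and Hlawka; see \cite{ABH} for references and much finer statistics. Our contribution is to
observe that Lemma \ref{key} can replace all of the arithmetic in \cite{U}. The Appendix, which
the proof does not use, shows that the same method also gives the rates of convergence found
there.

\vspace{0.1cm}
Notation: $p$ is always a prime different from the characteristic of $\K$. Curves and surfaces are
irreducible, and $g(C)$ is the genus of a curve $C$. We put $\|(x,y)\|:=|x|+|y|$.

\tableofcontents

\section{Root covers of prime degree.}\label{s2}

Let $(Y,\nA)$ be a log surface, where $\nA=D_1+\dots+D_r\neq0$ has $\delta$ nodes. Let
$D=\sum\nu_jD_j$, with positive $\nu_j$ not divisible by $p$, and suppose that $D\sim pL$ for a
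divisor $L$. Choose a rational function $\phi$ with divisor $D-pL$; it is not a $p$-th power. Let
$W$ be the normalization of $Y$ in $\K(Y)(\phi^{1/p})$, and let $X$ be the minimal resolution of
$W$. The morphism $f\colon X\to Y$, of degree $p$, is the \underline{$p$-th root cover} along $D$
(compare \cite[\S3]{EV}). It is \'etale over $Y\setminus\nA$.

Near a point $P\in\nA$, the function $\phi$ is a $p$-th power times $\epsilon s^at^b$. Here
$\epsilon$ is a unit, $s,t$ are local parameters, and $a,b$ are the multiplicities of $D$ along
the branches of $\nA$, with $b=0$ if $P$ is not a node. Replacing $s$ by $\epsilon^{a'}s$, where
$aa'\equiv1\pmod p$, we may take $\epsilon=1$. Normalization commutes with \'etale base change.
Hence, over a neighbourhood of $P$, the surface $W$ is the pull-back of the normalization of
$z^p=s^at^b$ by the \'etale map $(s,t)$ to the affine plane. The monomials in $s,t,z$ form the
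lattice $\Z^2+\Z(\frac ap,\frac bp)$, whose dual is
$$N(a,b):=\{(x,y)\in\Z^2:\ ax+by\equiv0\pmod p\}.$$
So this normalization is the toric surface defined by the first quadrant and the lattice
$N(a,b)$, which has index $p$ in $\Z^2$. If $b=0$, it is a plane with coordinates $\xi,\eta$,
where $s=\xi^p$ and $t=\eta$.

At a node we use the Hirzebruch--Jung resolution, which is valid over any $\K$
(\cite[Ch.~I, \S2]{KKMS}; see also \cite[\S2.6]{Fu}). It says the following. The minimal resolution
is the toric surface obtained by subdividing the quadrant along a sequence of vectors
$v_i=(x_i,y_i)\in N(a,b)$,
$$v_0=(p,0),\ v_1,\ \dots,\ v_l,\ v_{l+1}=(0,p),$$
in counterclockwise order, such that
\begin{equation}\label{hj}
\det(v_i,v_{i+1})=p\quad(0\le i\le l),\qquad
v_{i-1}+v_{i+1}=e_iv_i\quad(1\le i\le l),
\end{equation}
for integers $e_i\ge2$. The vectors $v_1,\dots,v_l$ correspond to a chain of nonsingular rational
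curves $E_1,\dots,E_l$ with $E_i^2=-e_i$. The chain joins the curve over $s=0$, given by $v_0$, to
the curve over $t=0$, given by $v_{l+1}$. The cone spanned by $v_i,v_{i+1}$ gives a plane with
coordinates $\xi,\eta$, in which
\begin{equation}\label{chart}
s=\xi^{x_i}\eta^{x_{i+1}},\qquad t=\xi^{y_i}\eta^{y_{i+1}}.
\end{equation}

Since $e_i\ge2$, we have $x_{i-1}-x_i\ge x_i-x_{i+1}$, and the last of these differences is
$x_l>0$. Arguing symmetrically for the $y_i$, we get
\begin{equation}\label{mono}
p=x_0>x_1>\dots>x_{l+1}=0,\qquad 0=y_0<y_1<\dots<y_{l+1}=p.
\end{equation}

Thus $B:=(f^*\nA)_{\rm red}$ has simple normal crossings. It consists of one chain over each node,
and one curve $\widetilde D_j$ over each $D_j$. The curve $\widetilde D_j$ has multiplicity $p$ in
$f^*D_j$ and maps isomorphically onto $D_j$; that is, $f$ is totally branched along $\nA$.

\begin{prop}\label{pull}
We have $f^*\Omega^1_Y(\log\nA)\simeq\Omega^1_X(\log B)$, and
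$|\widetilde D_j^2|\le|D_j^2|+\delta$ for all $j$.
\end{prop}

\begin{proof}
In the chart \eqref{chart}, the forms $ds/s,\,dt/t$ are obtained from $d\xi/\xi,\,d\eta/\eta$ by a
matrix of determinant $p$, which is nonzero in $\K$. Over a nonsingular point of $\nA$, we have
$ds/s=p\,d\xi/\xi$ and $dt=d\eta$. Elsewhere $f$ is \'etale. So the pull-back of forms is an
isomorphism.

The projection formula gives $D_j^2=f^*D_j\cdot\widetilde D_j$. This equals $p\widetilde D_j^2$
plus one term for each node on $D_j$. By \eqref{chart} that term is $x_1$ or $y_l$, and by
\eqref{mono} it lies between $0$ and $p$.
\end{proof}

\section{Log Chern numbers.}\label{s3}

For a simple normal crossing divisor $B=\sum B_i$, put
$$\chi(B):=\sum_i\big(2-2g(B_i)\big)-\#\{\text{nodes of }B\}.$$
The following formulas are standard.

\begin{prop}\label{log}
For any log surface $(S,B)$,
$$c_1^2(S)=\bar c_1^2(S,B)+2\chi(B)+\sum_iB_i^2,\qquad c_2(S)=\bar c_2(S,B)+\chi(B).$$
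\end{prop}

\begin{proof}
The residue sequence $0\to\Omega^1_S\to\Omega^1_S(\log B)\to\bigoplus\O_{B_i}\to0$ gives
$c(\Omega^1_S(\log B))=c(\Omega^1_S)\prod_i(1+B_i+B_i^2)$. Therefore
$$\bar c_1^2(S,B)=(K_S+B)^2,\qquad
\bar c_2(S,B)=c_2(S)+\sum_i(K_S+B_i)\cdot B_i+\sum_{i<j}B_i\cdot B_j.$$
Now substitute $(K_S+B_i)\cdot B_i=2g(B_i)-2$.
\end{proof}

\section{Chern numbers of root covers.}\label{s4}

We return to the cover of Section \ref{s2}. For a node $P$ of $\nA$, write $N_P$ for the lattice
$N(a,b)$ at $P$, write $l_P$ for the number of curves in its chain, and put
$m_P:=\sum_{i=1}^{l_P}(e_i-2)$.

\begin{prop}\label{inv}
The Chern numbers of $X$ are
\begin{align*}
c_1^2(X)&=p\,\bar c_1^2(Y,\nA)+2\chi(\nA)+\sum_j\widetilde D_j^2-\sum_Pm_P,\\
c_2(X)&=p\,\bar c_2(Y,\nA)+\chi(\nA)+\sum_Pl_P.
\end{align*}
\end{prop}

\begin{proof}
By Proposition \ref{pull}, the log Chern numbers of $(X,B)$ are $p$ times those of $(Y,\nA)$. The
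chain over $P$ adds $l_P$ rational curves and $l_P$ nodes, so $\chi(B)=\chi(\nA)+\sum_Pl_P$. The
self-intersections of its curves add up to $-2l_P-m_P$. Apply Proposition \ref{log} to $(X,B)$.
\end{proof}

The terms $\chi(\nA)$ and $\widetilde D_j^2$ are bounded independently of $p$ and $D$. The next
lemma takes care of the others.

\begin{lem}\label{key}
If $\|w\|\ge R>0$ for every nonzero $w\in N_P$, then $l_P+1\le2p/R$ and $m_P\le2p/R$.
\end{lem}

\begin{proof}
Write $l=l_P$. By \eqref{mono}, the path $v_0,\dots,v_{l+1}$ is monotone in both coordinates, so
\begin{equation}\label{sum1}
\sum_{i=0}^l\|v_{i+1}-v_i\|=2p.
\end{equation}
By \eqref{hj}, we have $(e_i-2)v_i=(v_{i+1}-v_i)-(v_i-v_{i-1})$. Summing over $i$ and adding the two
coordinates, we get
\begin{equation}\label{sum2}
\sum_{i=1}^l(e_i-2)\|v_i\|=2p-\|v_1\|-\|v_l\|\le2p.
\end{equation}
Every norm on the left of \eqref{sum1} and \eqref{sum2} is at least $R$.
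\end{proof}

\section{Divisible arrangements and weighted partitions.}\label{s5}

Let $\A$ be an arrangement of $d$ curves in $Z$. The next two definitions are those of
\cite[\S\S5--6]{U}.

\begin{defi}
The arrangement $\A$ is \underline{simple crossing} if any two of its curves meet transversally.
It is \underline{divisible} if it is a disjoint union of arrangements $\A_1,\dots,\A_h$, and there
are line bundles $\L_k$ and positive integers $u(C)$ with $\O_Z(C)\simeq\L_k^{u(C)}$ for
$C\in\A_k$.
\end{defi}

Assume both properties, and fix these data. After replacing $\L_k$ by a power, the numbers
$u(C)$, $C\in\A_k$, have greatest common divisor $1$. Let $\sigma\colon Y\to Z$ be the blow-up of
the points lying on three or more curves of $\A$, and put
$\nA:=\sigma^*(\sum_{C\in\A}C)_{\rm red}$. We call $(Y,\nA)$ the log surface of $\A$.

\begin{defi}
A \underline{weighted partition} of $p$ is a function $\mu\colon\A\to\Z_{>0}$ such that
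$\sum_{C\in\A_k}u(C)\mu(C)=p$ for $k=1,\dots,h$.
\end{defi}

Such a $\mu$ takes values less than $p$. It defines the divisor $D:=\sigma^*(\sum\mu(C)C)$, with
support $\nA$ and with $\O_Y(D)\simeq\sigma^*(\L_1\otimes\dots\otimes\L_h)^p$. At each node $P$ of
$\nA$, the two multiplicities $a,b$ of $D$ define $N_P:=N(a,b)$, even if $p$ divides one of them.

\begin{lem}\label{count}
\begin{itemize}
\item[1.] There is $\kappa>0$ such that every large prime $p$ has at least $\kappa p^{d-h}$
weighted partitions.
\item[2.] Let $P$ be a node of $\nA$, and let $(x,y)\in\Z^2\setminus p\Z^2$. At most $p^{d-h-1}$
weighted partitions of $p$ have $(x,y)\in N_P$.
\end{itemize}
\end{lem}

\begin{proof}
(1.) The $h$ equations involve disjoint sets of unknowns, so consider one of them, say
$u_1\mu_1+\dots+u_n\mu_n=p$. Put $U=\sum u_i$. Any integers $\mu_2,\dots,\mu_n\in[1,p/U]$ with
$\sum_{i\ge2}u_i\mu_i\equiv p\pmod{u_1}$ extend to a positive solution. This congruence is
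solvable, because the $u_i$ have greatest common divisor $1$, and it depends only on the $\mu_i$
modulo $u_1$. So there are at least $\lfloor p/(Uu_1)\rfloor^{n-1}$ positive solutions.

(2.) Let $Q=\sigma(P)$. Since $\A_k$ is an arrangement, it contains a curve $C_k$ missing $Q$. A
weighted partition is determined by its values on the $d-h$ curves other than $C_1,\dots,C_h$,
and so by the vector in $\F_p^{d-h}$ which these values define. If $Q$ is not blown up, the
multiplicities at $P$ are $\mu(C)$ and $\mu(C')$, for the two curves through $Q$. Otherwise they
are $\mu(C)$ and $\sum_{C'\ni Q}\mu(C')$, where $C\ni Q$ and the sum has at least three terms. In
both cases they are linearly independent linear forms $a,b$ on $\F_p^{d-h}$. Hence $ax+by$ is a
nonzero linear form, and it has $p^{d-h-1}$ zeros.
\end{proof}

\section{From log surfaces to projective surfaces.}\label{s6}

\begin{thm}\label{main}
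Let $\A$ be a simple crossing divisible arrangement in $Z$, with log surface $(Y,\nA)$. There is a
constant $M$ with this property. Let $p>M$ be a prime different from the characteristic, and let
$1<R\le p$. Then weighted partitions of $p$ exist, and all but a proportion at most $MR^2/p$ of
them give a nonsingular projective $p$-th root cover $X\to Y$, totally branched along $\nA$, with
$$\Big|\frac{c_1^2(X)}p-\bar c_1^2(Y,\nA)\Big|\le\frac MR,\qquad
\Big|\frac{c_2(X)}p-\bar c_2(Y,\nA)\Big|\le\frac MR.$$
In particular, if $\bar c_2(Y,\nA)\ne0$, then $c_1^2(X)/c_2(X)$ is arbitrarily close to
$\bar c_1^2(Y,\nA)/\bar c_2(Y,\nA)$, with probability tending to $1$ as $p\to\infty$.
\end{thm}

\begin{proof}
Call a weighted partition \underline{$R$-good} if no $N_P$ contains a nonzero vector of norm less
than $R$. There are at most $4R^2$ such vectors in $\Z^2$, and none is in $p\Z^2$. By Lemma
\ref{count}, for large $p$ the proportion of partitions which are not $R$-good is at most
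$4\delta R^2/(\kappa p)$, where $\delta$ is the number of nodes of $\nA$.

Take an $R$-good partition. No $N_P$ contains $(1,0)$ or $(0,1)$, so $p$ divides no multiplicity
of $D$ at a node. A component of $\nA$ without nodes is the strict transform of a curve $C$, and has
multiplicity $\mu(C)<p$. So Section \ref{s2} applies, and gives the cover $X\to Y$. By Propositions
\ref{pull} and \ref{inv} and Lemma \ref{key}, each Chern number of $X$ differs from $p$ times the
corresponding log Chern number by at most
$$2|\chi(\nA)|+\sum_j\big(|D_j^2|+\delta\big)+\frac{2\delta p}R.$$
Since $p/R\ge1$, this is at most $Mp/R$ for a suitable $M$. For the last assertion take
$R=p^{1/3}$, so that both $MR^2/p$ and $M/R$ tend to $0$.
\end{proof}

\begin{example}
The criterion in the proof also yields explicit partitions. Let $L_1,\dots,L_d$ be an arrangement
of lines in $\P^2$, so that $h=1$ and $u=1$. For an integer $R\ge2$ and a prime $p>R^{d-1}$, put
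$\mu(L_i)=R^{i-1}$ for $i<d$, and let $\mu(L_d)$ complete the sum to $p$. This partition is
$R$-good. Indeed, let $0<\|(x,y)\|<R$. At any node, $ax+by=\sum\gamma_i\mu(L_i)$, where the
$\gamma_i$ are not all equal and differ from one another by at most $|x|+|y|$. Modulo $p$ this is
$\sum_{i<d}(\gamma_i-\gamma_d)R^{i-1}$, a nonzero integer of absolute value less than $R^{d-1}$.
\end{example}

\begin{rmk}\label{weak}
The content of the theorem lies in the relation between $X$ and the arrangement. If $X$ could be
any surface, every real number would be a limit of Chern ratios: a product of two curves blown up
at $k$ points has ratio $(2n-k)/(n+k)$, where $n$ can be any multiple of $4$. It is the total
branching along $\nA$ that lets Urz\'ua compute fundamental groups, and so find simply connected
surfaces with ratio near $71/26$ \cite[\S\S9--10]{U}. The covers in Theorem \ref{main} come from
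the same construction, so those arguments apply to them.
\end{rmk}

\section{Appendix: The rate of convergence.}\label{ap}

The proof in \cite{U} bounds the errors in the Chern numbers by $O(\sqrt p)$, outside a proportion
$O(\log p/\sqrt p)$ of the partitions. We recover this from \eqref{sum1} and \eqref{sum2}. Call
$(x,y)$ \underline{small} if $|x|,|y|<\sqrt p$. The following is a variant of Girstmair's
estimates, and the excluded vectors play the role of his Farey neighbourhoods.

\begin{prop}\label{sharp}
Suppose that $|xy|\ge\sqrt p$ for every nonzero small $(x,y)\in N_P$. Then $l_P+1\le3\sqrt p$ and
$m_P\le3\sqrt p$.
\end{prop}

\begin{proof}
The hypothesis excludes $(1,0)$ and $(0,1)$, so $p$ divides neither multiplicity at $P$. By
\eqref{sum1}, at most $2\sqrt p$ of the steps $v_{i+1}-v_i$ are not small. By \eqref{sum2}, the
$v_i$ which are not small contribute at most $2\sqrt p$ to $m_P$.

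Two small vectors of $N_P$ in the same quadrant are proportional, because their determinant is a
multiple of $p$ of absolute value less than $p$. So at most one $v_i$ is small. For this one,
\eqref{hj} and \eqref{mono} give
$$p=x_{i-1}y_i-x_iy_{i-1}\ge(x_{i-1}-x_i)y_i\ge(e_i-2)x_iy_i\ge(e_i-2)\sqrt p.$$
The steps are primitive in $N_P$ by \eqref{hj}, so all small steps equal a single vector
$w=(-\alpha,\beta)$ with $\alpha,\beta>0$. Suppose that $w$ occurs $k$ times, first as
$v_{i+1}-v_i$. Then $x_i\ge k\alpha$, and
$$p=\det(v_i,w)=x_i\beta+y_i\alpha\ge k\alpha\beta\ge k\sqrt p.$$
So the small vectors contribute at most $\sqrt p$ in each case.
\end{proof}

There are $O(\sqrt p\log p)$ small vectors in $\Z^2$ with $|xy|<\sqrt p$. By Lemma \ref{count}, the
hypothesis of Proposition \ref{sharp} holds at every node, except for a proportion
$O(\log p/\sqrt p)$ of the partitions. For the remaining partitions, Proposition \ref{inv} gives
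$$c_1^2(X)=p\,\bar c_1^2(Y,\nA)+O(\sqrt p),\qquad c_2(X)=p\,\bar c_2(Y,\nA)+O(\sqrt p).$$

\end{document}
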